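\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ms}{\mathscr}
\newcommand{\reg}{{\rm{reg}}}
\newcommand{\lras}{\,\longrightarrow\,}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[Minitwistor lines on Segre quartic surfaces]
{Minitwistor lines on Segre quartic surfaces from two quadratic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Honda, the Segre quartic surfaces in $\CP_4$ coincide with
the minimal minitwistor spaces with genus one.
We give a short proof which starts from the classical definition of these
surfaces and needs neither the theory of del Pezzo surfaces nor projective
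duality. The minitwistor lines are read off from the two quadratic equations
of the surface, written at a point which lies on no line.
The same equations reduce Honda's formula for the degree of the dual variety
to B\'ezout's theorem.
\end{abstract}

\maketitle

\section{Introduction}
Irreducible non-degenerate quartic surfaces in $\CP_4$ arise in two obvious
ways: as cones over space quartic curves, and as projections of quartic
surfaces in $\CP_5$. All the remaining ones are called Segre quartic surfaces.
They are usually studied as the anti-canonical models of weak del Pezzo
surfaces of degree four \cite[Chapter 8]{Dol}.

Minitwistor spaces come from differential geometry.
Hitchin \cite{Hi82} found an Einstein-Weyl structure on the space of smooth
rational curves of self-intersection two in a complex surface.
Honda and Nakata \cite{HN11} extended this to rational curves with $g$ nodes
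and self-intersection $2+2g$. Such curves are called minitwistor lines, and
the surface is called a minitwistor space with genus $g$.

Honda \cite[Theorem 2.7]{Hon} proved that the minimal minitwistor spaces with
genus one are precisely the Segre quartic surfaces.
His proof draws on three sources.
The first is the rationality of minitwistor spaces and the description of
their linear systems in \cite{HN11}.
The second is the classification of surfaces of degree $n$ in $\CP_n$,
with the structure theory of del Pezzo surfaces.
The third consists of two consequences of the biduality theorem: the dual of a
variety not covered by lines is a hypersurface, and in that case a generic
tangent hyperplane section has just one singular point, which is a node.

In Section \ref{s:main} we prove the theorem without any of these
(Theorem \ref{thm:main}). The idea is as follows.
In affine coordinates centered at a smooth point $p$, an intersection of two
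quadrics is given by $u=A$ and $v=B$, where $u,v$ are two of the coordinates
and $A,B$ are quadratic forms.
If no line of the surface passes through $p$, then $A$ and $B$ are coprime on
the tangent plane $u=v=0$.
This one fact shows that a generic hyperplane section tangent at $p$ has a
node at $p$, is smooth elsewhere, and avoids the singularities of the surface.
The properties of Segre surfaces needed for the theorem are all proved here.
The tools are resolution of singularities, Bertini's theorem, adjunction,
the symmetry $h^{1,0}=h^{0,1}$, and textbook facts on curves and complete
intersections.

Several ingredients have appeared before.
Lemmas \ref{lemma:ci} and \ref{lemma:lines} are classical
(see \cite[Section 8.6]{Dol}), and we prove the former by the familiar method
of lifting equations from a hyperplane section (see \cite{Fuj}).
The closest earlier works are those of Honda and Minagawa
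\cite[Section 3]{HM}, who study the hyperplanes tangent at a fixed point of a
Segre surface in order to locate cuspidal sections, and of Honda and Nakata
\cite[Section 3.1]{HN22}. For a particular family of Segre surfaces, the
latter paper shows that a generic section tangent at a real point outside the
lines is a minitwistor line, and it excludes a pair of conics, as we shall do
by a different argument.
Nodal tangent sections of a cubic surface, obtained by blowing up a point of
the quartic, are used in \cite[Lemma 2.1]{DKZ}.
These works take the theory of del Pezzo surfaces as given.
Our point is that a direct look at the equations makes both that theory and
duality unnecessary.

In Section \ref{s:class}, which is not needed for Theorem \ref{thm:main},
we recover the other theorem of \cite{Hon}, the class formula
(Theorem \ref{thm:class}). In place of a count of singular fibers of an
elliptic fibration, we intersect five hypersurfaces in $\CP_4\times\CP_1$.
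The local calculation is due to Teissier \cite{Tei}, and the outcome is an
instance of the Teissier-Pl\"ucker formula \cite{Kle}.

\section{Segre quartic surfaces as minitwistor spaces with genus one}
\label{s:main}
We use the definitions of \cite{Hon}. Rational curves are understood to be
reduced and irreducible, and $S_{\reg}$ denotes the smooth locus of $S$.

\begin{definition}{\em
Let $S$ be an irreducible normal compact complex surface.
Suppose that $S_{\reg}$ contains a rational curve $C$ with $C^2=4$ whose only
singular point is a node.
Then $C$ is a {\em minitwistor line} and $S$ is a
{\em minitwistor space with genus one}.
It is {\em minimal}\, if the complete linear system $|C|$ embeds $S$ in a
projective space.
}\end{definition}

\begin{definition}{\em
An irreducible non-degenerate surface $S\subset\CP_4$ of degree four is a
{\em Segre quartic surface} if it is not a cone, and is not obtained from an
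irreducible non-degenerate quartic surface in $\CP_5$ by projection from a
point.
}\end{definition}

We recall some standard facts
\cite[Exercises II.8.4, III.5.5 and IV.3.6]{Har}.
A complete intersection of positive dimension is connected, and all sections
of $\ms O(k)$ on it are restrictions of polynomials.
A complete intersection curve of two quadrics in $\CP_3$ has arithmetic genus
one, and a line bundle of degree four embeds a smooth elliptic curve as such a
complete intersection.

\begin{lemma}\label{lemma:ci}
A Segre quartic surface $S$ is normal and is a complete intersection of two
quadrics.
\end{lemma}

\begin{proof}
Take a projective resolution $\nu:Y\to S$ and put $L=\nu^*\ms O(1)$.
The coordinates $x_0,\dots,x_4$ are independent sections of $L$.
Together with a sixth independent section, they would map $Y$ birationally
onto a surface of degree $L^2=4$ in $\CP_5$ which projects onto $S$.
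So $h^0(L)=5$.

By Bertini's theorem we may assume that $D=\{x_0=0\}\subset Y$ is smooth and
irreducible. The exact sequence
\begin{equation}\label{res}
0\lras\ms O_Y\lras L\lras L|_D\lras 0
\end{equation}
shows that $x_1,\dots,x_4$ are independent on $D$.
Since $\deg L|_D=4$, the theorems of Clifford and Riemann-Roch imply that $D$
has genus at most one.
If the genus were zero, $\Omega^1_Y|_D$ would be an extension of
$\ms O_{\CP_1}(-2)$ by $\ms O_{\CP_1}(-4)$.
Every holomorphic $1$-form on $Y$ would then vanish along a generic member of
$|L|$, and hence identically.
Thus $H^1(\ms O_Y)=0$, and \eqref{res} would give $h^0(L)=6$.
Therefore $D$ is elliptic, and $x_1,\dots,x_4$ embed it in $\CP_3$ as a
complete intersection of two quadrics $F'=G'=0$.

Any section of $L^k$ now agrees on $D$ with a polynomial, and the difference
is $x_0$ times a section of $L^{k-1}$.
By induction, all sections of $L^k$ are polynomials in $x_0,\dots,x_4$, for
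every $k\ge0$. Hence $\nu_*\ms O_Y=\ms O_S$, and $S$ is normal.
In particular $F'=x_0\alpha$ and $G'=x_0\beta$ on $Y$ for some linear forms
$\alpha,\beta$. The quadrics $F=F'-x_0\alpha$ and $G=G'-x_0\beta$ are coprime
because $F'$ and $G'$ are. Their complete intersection has degree four and
contains $S$, so it equals $S$.
\end{proof}

\begin{lemma}\label{lemma:lines}
A Segre quartic surface $S$ contains only finitely many lines.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:ci} and adjunction, the canonical bundle of $S_{\reg}$ is
$\ms O(-1)$. So a line in $S_{\reg}$ has self-intersection $-1$, and it is an
isolated point of the variety of lines on $S$.
Any other line passes through one of the finitely many singular points.
Only finitely many lines pass through a given point, since $S$ is not a cone.
\end{proof}

We can now prove Honda's theorem.

\begin{theorem}\label{thm:main}
A surface is a minimal minitwistor space with genus one if and only if it is a
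Segre quartic surface, the embedding in $\CP_4$ being given by the complete
linear system of a minitwistor line.
\end{theorem}

\begin{proof}
Suppose that $S$ is embedded in $\CP_N$ by $|C|$, where $C$ is a minitwistor
line. Then $S$ is non-degenerate of degree $C^2=4$, and $C$ is a hyperplane
section. As $C$ has arithmetic genus one, Riemann-Roch on $C$ gives
\[
N+1=h^0(\ms O_S(C))\le 1+h^0(\ms O_C(C))=5.
\]
A plane quartic has arithmetic genus three, so $N=4$.
If $S$ were a cone, its vertex would be singular and hence not on $C$.
Then $S$ would be the cone over $C$, which is singular at the node of $C$,
contrary to $C\subset S_{\reg}$.
If $S$ were a projection of a non-degenerate quartic surface $S'\subset\CP_5$,
the equality of degrees would force the center to lie outside $S'$ and the
finite map $S'\to S$ to be birational.
Since $S$ is normal, this map would be an isomorphism, giving
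$h^0(\ms O_S(C))\ge6$. So $S$ is a Segre quartic surface.

Conversely, let $S=\{F=G=0\}$ be a Segre quartic surface.
By Lemma \ref{lemma:lines} we can choose $p\in S_{\reg}$ on no line of $S$.
In an affine chart with origin $p$, the linear parts of $F$ and $G$ are
independent. Taking them as two of the coordinates $(x,y,u,v)$, we write the
equations of $S$ as
\begin{equation}\label{eqS}
u=A(x,y,u,v),\qquad v=B(x,y,u,v),
\end{equation}
with quadratic forms $A$ and $B$.
Put $a=A(x,y,0,0)$ and $b=B(x,y,0,0)$.
In the projective tangent plane $T_pS=\{u=v=0\}$, the set $S\cap T_pS$ is
defined by $a=b=0$.
A common linear factor of $a$ and $b$ would define a line of $S$ through $p$.
Hence
\begin{equation}\label{key}
a\text{ and }b\text{ have no common zero in }\CP_1,
\quad\text{and}\quad S\cap T_pS=\{p\}.
\end{equation}

Let $C=S\cap\{u=tv\}$ for a generic $t\in\CC$.
By \eqref{key}, the only base point of this pencil is $p$.
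So $C$ avoids the finitely many singular points of $S$, and it is smooth away
from $p$ by Bertini's theorem.
In the local coordinates $(x,y)$ on $S$ at $p$, we see from \eqref{eqS} that
$C$ has the equation
\[
a(x,y)-t\,b(x,y)+(\text{terms of order}\ge3)=0.
\]
By \eqref{key}, the map $a/b:\CP_1\to\CP_1$ has degree two, and the generic
value $t$ is not a branch value. So $a-tb$ has two distinct zeros, which means
that $p$ is a node of $C$.

Being a complete intersection of two quadrics in $\CP_3$, the curve $C$ is
connected and has arithmetic genus one.
If it were reducible, it would consist of two smooth curves crossing at $p$
and nowhere else. Neither is a line, so both would be conics, and the
arithmetic genus would be zero.
Thus $C$ is irreducible, and it is rational because of the node.
As $C^2=\deg S=4$, it is a minitwistor line.
Finally, $S$ is a normal complete intersection, so $|C|$ is the system of
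hyperplane sections, and $S$ is a minimal minitwistor space.
\end{proof}

The {\em dual variety} $S^*\subset\CP_4^*$ of a Segre quartic surface
$S=\{F=G=0\}$ is the closure of the set of hyperplanes containing $T_pS$ for
some $p\in S_{\reg}$. The hyperplane $u=tv$ above is the tangent hyperplane at
$p$ to the quadric $F-tG=0$. Letting $p$ and $t$ vary, we obtain a rational map
\[
\Phi:S\times\CP_1\dashrightarrow\CP_4^*,\qquad
(p,t)\longmapsto
\Big(\frac{\partial(F-tG)}{\partial x_j}(p)\Big)_{0\le j\le4},
\]
whose components have bidegree $(1,1)$.
The following is an explicit form of the argument in
\cite[Proposition 2.8]{Hon}.

\begin{proposition}\label{prop:bir}
The map $\Phi$ is birational onto $S^*$.
Its components have one common zero over each singular point of $S$, and no
other common zeros.
\end{proposition}

\begin{proof}
For $p\in S_{\reg}$, the map $\Phi$ identifies $\{p\}\times\CP_1$ with the
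pencil of hyperplanes containing $T_pS$. So its image is dense in $S^*$.
At a singular point, $dF$ and $dG$ are dependent, but they do not both vanish
because $S$ is not a cone. This proves the second assertion.

By the proof of Theorem \ref{thm:main}, the hyperplane $H=\Phi(p,t)$ cuts out
a minitwistor line for a Zariski-dense set of pairs $(p,t)$.
Take such a pair and suppose $\Phi(p',t')=H$.
Euler's identity gives $p'\in S\cap H\subset S_{\reg}$, so $H$ is tangent to
$S$ at $p'$. Hence $p'$ is the node $p$, and $t'=t$.
Thus $\Phi$ has degree one.
\end{proof}

\section{The class formula and concluding remarks}\label{s:class}
\subsection{The degree of the dual variety}
Let $p_1,\dots,p_k$ be the singular points of a Segre quartic surface $S$.
Fix a generic $2$-plane $P\subset\CP_4$, and let $C_i$ be the section of $S$
by the hyperplane spanned by $P$ and $p_i$.
We write $e_i$ for the topological Euler characteristic of the inverse image
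of $C_i$ in the minimal resolution of $S$.
When the four points of $S\cap P$ are blown up, these inverse images become
fibers of an elliptic fibration, which is how the numbers $e_i$ enter
\cite[Theorem 3.3]{Hon}.

To express the answer through the $e_i$, we quote two classical facts.
Each $p_i$ is a rational double point \cite[Theorem 8.1.11]{Dol}, so its
exceptional set is a tree of smooth rational curves whose number is the Milnor
number of $p_i$.
Also, a reduced plane curve singularity with $r$ branches and delta invariant
$\delta$ has Milnor number $2\delta-r+1$ \cite[Theorem 10.5]{Mil}.

\begin{theorem}\label{thm:class}
We have $\deg S^*=12-(e_1+\dots+e_k)$.
\end{theorem}

\begin{proof}
The hyperplanes containing $P$ form a generic line in $\CP_4^*$.
Pull back its three linear equations by $\Phi$, and let $Z\subset S\times\CP_1$
be their zero scheme.
By Proposition \ref{prop:bir}, $Z$ consists of $\deg S^*$ reduced points and
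one further point over each $p_i$.
If $h$ and $h'$ are the hyperplane classes of the factors of
$\CP_4\times\CP_1$, B\'ezout's theorem gives
\[
\operatorname{length}Z=(2h)^2(h+h')^3=12.
\]
It remains to show that the point over $p_i$ has length $e_i$.

We work in an affine chart, choosing $F$ and $G$ so that $dF=0$ and $dG\ne0$
at $p_i$, and choosing the chart so that the hyperplanes through $P$ are the
level sets of a coordinate $z$ with $z(p_i)=0$.
The three equations of $Z$ then read $(dF-t\,dG)\wedge dz=0$.
Since $P$ is generic, $z$ and $w:=G$ belong to a system of local holomorphic
coordinates $(x,y,z,w)$ at $p_i$.
Write $F=\varphi(x,y,z)+w\psi$. Then $Z$ is given locally by
\[
w=t-\psi=\varphi=\varphi_x=\varphi_y=0.
\]
So its length is the intersection number at $0\in\CC^3$ of $\{\varphi=0\}$
with the complete intersection curve $\{\varphi_x=\varphi_y=0\}$.
On each parameterized branch of this curve we have $d\varphi=\varphi_z\,dz$,
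and hence
$\operatorname{ord}\varphi=\operatorname{ord}\varphi_z+\operatorname{ord}z$.
Summing over the branches with their multiplicities, we find that the length
is $\mu+\mu'$, where
\[
\mu=\dim\frac{\CC\{x,y,z\}}{(\varphi_x,\varphi_y,\varphi_z)}
\quad\text{and}\quad
\mu'=\dim\frac{\CC\{x,y,z\}}{(\varphi_x,\varphi_y,z)}
\]
are the Milnor numbers of $S$ and $C_i$ at $p_i$.

By Bertini's theorem, $p_i$ is the only singular point of $C_i$.
As $\chi(\ms O_{C_i})=0$, the normalization of $C_i$ has topological Euler
characteristic $2\delta$, so that of $C_i$ is $2\delta-r+1=\mu'$.
The resolution replaces $p_i$ by a tree of $\mu$ rational curves, which adds
$\mu$. Therefore $e_i=\mu+\mu'$.
\end{proof}

\subsection{Concluding remarks}
The proof of Theorem \ref{thm:main} locates the nodes: a point of $S_{\reg}$
is the node of a hyperplane section which is a minitwistor line if and only if
it lies on no line of $S$. We have proved sufficiency. Necessity holds because
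a line of $S$ through $p$ lies in every hyperplane tangent at $p$.

Finally, the irreducibility of $C$ does require an argument.
A smooth projection of the Veronese surface is a quartic in $\CP_4$ without
lines, and its generic tangent hyperplane section has a single node.
That section is a pair of conics meeting once, which is exactly the case
excluded above by the arithmetic genus.

\end{document}
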